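\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathcal C}
\def\GG{\mathcal G}
\def\KK{\mathcal K}
\def\NN{\mathcal N}
\def\VV{\mathcal V}
\def\WW{\mathcal W}
\def\GGiso{\GG_\uparrow}
\def\GGconv{\GG_{\rm conv}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\Var{\mathrm{Var}}
\def\He{\mathrm{He}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{\bf Exact Constants for Confidence Bands\\ under Shape Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isotonic or convex function $f$ on the $d$-dimensional unit cube is observed in
Gaussian white noise. Among confidence bands with guaranteed coverage over the whole
shape class, we determine the exact asymptotic constants, at a smooth $f$, for the
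maximal distance of either boundary from $f$, for its typical distance, and for the
maximal width. One band attains all of them. For $d=1$ this closes the gap between the
upper and lower bounds of D\"umbgen (2003). It also improves his pointwise constants,
by as much as a fourfold sample size would.
\end{abstract}

\noindent{\bf Running title.} Exact Constants for Confidence Bands

\noindent{\bf Keywords and phrases.} convex, detection boundary, Hermite polynomials,
isotonic, local adaptivity, shrinkage, simultaneous inference

\section{Introduction}

A confidence band for a regression function $f$ is a pair of data-dependent functions
$(\hat\ell,\hat u)$ which is meant to enclose $f$ everywhere. Given a function class
$\GG$ and $\alpha\in\left]0,1\right[$, the band is called honest if
\begin{equation}\label{honest}
 \Pr_f\{\hat\ell\le f\le\hat u\}\ \ge\ 1-\alpha\qquad\mbox{for all } f\in\GG .
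\end{equation}
Over smoothness classes, honest bands adapt poorly to the regularity of $f$; see
Genovese and Wasserman (2008) and Hoffmann and Nickl (2011). Over classes of isotonic
or convex functions the situation is much better, and it makes sense to ask for the
best constant in front of the rate of convergence.

The basic results on this question are due to D\"umbgen (2003, Theorems 4.2 and 4.3),
for white noise on $[0,1]$. Let $k=1$ in the isotonic and $k=2$ in the convex case, fix
$f\in\GG\cap\CC^k$, and measure distances at a point $t$ with $f^{(k)}(t)>0$ in units
of $f^{(k)}(t)^{1/(2k+1)}(\log(n)/n)^{k/(2k+1)}$. He showed that each boundary of an
honest band has, somewhere in any given interval, asymptotic distance at least $\Delta$
from $f$, where $\Delta$ is explicit. His band, built from the multiscale statistic of
D\"umbgen and Spokoiny (2001), has distance at most $\Delta$ at a fixed point and at
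most $2^{k/(k+1/2)}\Delta$ uniformly. Datta, Mukherjee and Sen (2024) carried this
construction over to several dimensions, together with local optimality results, and
Doss and VandenBerg (2026) use it for treatment effect curves. Cai, Low and Xia (2013)
treat confidence intervals at a single point. To our knowledge, neither of the two
upper bounds has been improved for bands.

We show that both can be divided by $2^{k/(k+1/2)}$ and that no further improvement is
possible. Thus $\Delta$ is the exact constant for the uniform distance, while the exact
constant at typical points is $2^{-k/(k+1/2)}\Delta$. We also find the exact constant
for the maximal width $\sup(\hat u-\hat\ell)$. For convex curves it equals the constant
for $\sup(f-\hat\ell)$ alone. The upper and lower bounds are proved in every dimension.

Several of our tools have a history. Shrinking a confidence set after a preliminary
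test is a standard device; see for instance Baraud (2004). Recentring by shrinkage is
surveyed by Casella and Hwang (2012). Cai, Low and Ma (2014) bound the average width of
bands from below, at the level of rates. Our constants are governed by the detection
boundary for sparse normal mixtures of Ingster (1997) and Donoho and Jin (2004). Our
use of Hermite polynomials of logarithmic degree is borrowed from functional
estimation; see Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

\section{Setting and overview}

Let $J:=\left]0,1\right[^d$. We observe
$$ dY(x)\ =\ n^{1/2}f(x)\,dx+dW(x),\qquad x\in J, $$
where $n\ge1$ and $dW$ is standard Gaussian white noise. The pair $(\GG,k)$ is either
$(\GGiso,1)$ or $(\GGconv,2)$. Here $\GGiso$ and $\GGconv$ consist of the square
integrable functions $J\to\R$ which are isotonic (non-decreasing in each coordinate)
and convex, respectively. A function on a cube or on $\R^d$ is said to {\sl have the
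shape} if it is isotonic for $k=1$, convex for $k=2$. We write
$\CC^k=\CC^k([0,1]^d)$, and $\la\cdot,\cdot\ra$, $\|\cdot\|$ refer to $L^2(\R^d)$.
Bands are assumed to be measurable in the sense required by the events considered.
Limits refer to $n\to\infty$ unless stated otherwise. Put
$$ q:=\frac{k}{2k+d},\qquad \rho_n:=\Bigl(\frac{\log(en)}{n}\Bigr)^{q},\qquad
 \lambda_f:=\begin{cases}(\partial_1f\cdots\partial_df)^{q}&\mbox{if }k=1,\\
 (\det\nabla^2f)^{q/2}&\mbox{if }k=2.\end{cases} $$
For $d=1$ we have $\lambda_f=(f^{(k)})^{1/(2k+1)}$ and $4^q=2^{k/(k+1/2)}$. A band is
judged by the three functions
$$ D^{(\ell)}:=f-\hat\ell,\qquad D^{(u)}:=\hat u-f,\qquad D^{(*)}:=\hat u-\hat\ell . $$

Section~\ref{Constants} states the lower and upper bounds. Section~\ref{Bands}
describes two bands: a simple one for $d=1$, which is optimal for $D^{(\ell)}$ and
$D^{(u)}$, and a more elaborate one, which is optimal for all three functions and any
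$d$. The proofs are in Section~\ref{Proofs}. They rest on results about Gaussian means
in Section~\ref{Decision} and on the extremal problems of Section~\ref{Optimization}.

\section{Optimal constants for distances and width}\label{Constants}

\subsection{Three constants}

Let $P(x):=\sum_{i=1}^dx_i^k/k!$, and let $\Theta$ be the set of square integrable
$\theta:\R^d\to\R$ such that $P+\theta$ has the shape. Functions which differ on a null
set are not identified. For $k=1$ define
$$ \psi^{(u)}(x):=1\{x\in\left[0,\infty\right[^d\}(1-P(x))^+,\qquad
 \psi^{(\ell)}(x):=\psi^{(u)}(-x), $$
and for $k=2$, with $r_d^2:=2(d+3)/(d+1)$,
$$ \psi^{(u)}(x):=(1-|x|^2/2)^+,\qquad
 \psi^{(\ell)}(x):=(1-|x|/r_d)^+(1-r_d|x|/2). $$
These are the kernels of D\"umbgen (2003) if $d=1$, and rescaled versions of those of
Datta et al.\ (2024) in general. Further let
$$ R(r):=\begin{cases}1&\mbox{if }r=0,\\ (1/2-r^2)^{1/2}&\mbox{if }0<r\le1/2,\\
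 (1-r)^+&\mbox{if }r\ge1/2.\end{cases} $$
On $\left]0,1\right[$ this is a reparametrization of the sparse detection boundary:
among $m$ normal means, $m^{R(r)^2}$ is the critical number of nonzero means of size
$r(2\log m)^{1/2}$. Call a pair $(\theta_1,\theta_2)$ {\sl compatible} if
$$ \|\theta_1\|\le1,\qquad\|\theta_2\|\le1,\qquad
 \|\theta_1-\theta_2\|\le R(\|\theta_1\|)+R(\|\theta_2\|). $$
We define $\omega^{(z)}:=\|\psi^{(z)}\|^{-2q}$ for $z=\ell,u$,
$$ \omega^{(*)}:=\sup\bigl\{\theta_1(0)-\theta_2(0):
 \theta_1,\theta_2\in\Theta\mbox{ compatible}\bigr\}, $$
and
$$ \Delta^{(z)}:=\Bigl(\frac{2d}{2k+d}\Bigr)^q\omega^{(z)}
 \qquad\mbox{for }z=\ell,u,*. $$
For $d=1$, the numbers $\Delta^{(\ell)}$ and $\Delta^{(u)}$ are D\"umbgen's constants.

\begin{Theorem}\label{Width}
If $\GG=\GGiso$, then $\Delta^{(*)}=2^{1-q}\Delta^{(u)}$; this equals $2$ for $d=1$.
If $\GG=\GGconv$ and $d=1$, then $\Delta^{(*)}=\Delta^{(\ell)}=(3/4)^{2/5}$.
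\end{Theorem}

\subsection{Lower bounds}

\begin{Theorem}\label{Lower}
For each $n$ let $(\hat\ell,\hat u)$ be any band satisfying (\ref{honest}). Fix
$f\in\GG\cap\CC^k$, $\gamma\in\left]0,1\right[$ and $\delta>0$, and let
$J_f:=\{t\in J:\lambda_f(t)>0\}$.

\noindent{\bf(a)} For any nonempty open set $B\subset J_f$ and $z=\ell,u,*$,
$$ \Pr_f\Bigl\{\sup_B D^{(z)}/\lambda_f\ge\gamma\Delta^{(z)}\rho_n\Bigr\}
 \ \ge\ 1-\alpha+o(1). $$
{\bf(b)} With $\Pr_f$-probability at least $1-\alpha+o(1)$, both inequalities
$$ D^{(z)}(t)\ \ge\ \gamma\,4^{-q}\Delta^{(z)}\lambda_f(t)\rho_n,\qquad z=\ell,u, $$
hold for all $t\in J_f$ outside a random set of Lebesgue measure at most $\delta$.
\end{Theorem}

Part (a) for $z=\ell,u$ is the known type of bound; for $d=1$ it is essentially
Theorem~4.2 of D\"umbgen (2003). The new assertions are the case $z=*$ and part (b).
The exceptional set in (b) cannot be omitted, since part of $\alpha$ may be spent on an
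interval of length $O_p(n^{-q})$ at one prescribed point.

\subsection{Matching upper bounds}

Our main result says that all these bounds are attained at once.

\begin{Theorem}\label{Main}
The band of Section~\ref{General} covers each $f\in\GG$ with probability at least
$1-\alpha_n$, where $\alpha_n\le\alpha/2$ for all $n\ge1$ and $\alpha_n\to0$. Let
$B\subset J$ be compact and $\delta>0$. Then, uniformly for $f$ in any subset $\KK$ of
$\GG\cap\CC^k$ which is compact in $\CC^k$:

\noindent{\bf(a)} For $z=\ell,u,*$,
$$ \Pr_f\bigl\{D^{(z)}\le(\Delta^{(z)}\lambda_f+\delta)\rho_n\mbox{ on }B\bigr\}
 \ \to\ 1. $$
{\bf(b)} For $z=\ell,u$,
$$ \inf_{t\in B}\Pr_f\bigl\{D^{(z)}(t)\le
 (4^{-q}\Delta^{(z)}\lambda_f(t)+\delta)\rho_n\bigr\}\ \to\ 1. $$
\end{Theorem}

By Fubini's theorem, the set of $t\in B$ where the inequality in (b) fails has measure
$o_p(1)$, and on this set (a) applies. Together with Theorem~\ref{Lower}(b) this shows
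that, for $1\le p<\infty$, the optimal $L^p(B)$-norm of the width is to first order
$$ 4^{-q}(\Delta^{(\ell)}+\Delta^{(u)})\,\|\lambda_f\|_{L^p(B)}\,\rho_n . $$
Table~\ref{Tab} gives the constants for $d=1$. Since $4^{-q}\rho_n\sim\rho_{4n}$, the
gain in its first four rows corresponds to a fourfold sample size.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c||c|c|}\hline
 &\multicolumn{2}{c||}{$\GGiso$}&\multicolumn{2}{c|}{$\GGconv$}\\
 &earlier bound&exact&earlier bound&exact\\\hline\hline
 $f-\hat\ell$, supremum&2&1.260&1.552&0.891\\
 $\hat u-f$, supremum&2&1.260&1.024&0.588\\
 $f-\hat\ell$, typical point&1.260&0.794&0.891&0.512\\
 $\hat u-f$, typical point&1.260&0.794&0.588&0.338\\
 $\hat u-\hat\ell$, supremum&4&2&2.576&0.891\\\hline
\end{tabular}
\caption{Constants for $d=1$ in units of $\lambda_f\rho_n$. The earlier bounds are from
D\"umbgen (2003, Theorem~4.3); in the last row they are the sums of the first two rows.}
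\label{Tab}
\end{table}

The band may be intersected with the multiscale band of D\"umbgen (2003) or of Datta et
al.\ (2024), computed with $\alpha-\alpha_n$ in place of $\alpha$. The result is
honest, satisfies (a) and (b), and inherits the rates of those bands at rough or
locally flat functions.

Theorem~\ref{Main} is a first-order statement at fixed functions or on compact sets. We
make no claim about minimax constants over entire H\"older balls, or about gains at
moderate sample sizes. For convex functions and $d\ge2$ we know $\Delta^{(*)}$ only
through its variational definition.

\section{Bands attaining the constants}\label{Bands}

\subsection{Local statistics}

Define $c=c_n$ and $h=h_n$ by
$$ c^2:=\frac{2d}{2k+d}\log(en),\qquad nh^{2k+d}=c^2 . $$
Then $h^{-d}\le e^{c^2/2}$, $2\log(h^{-d})\sim c^2$ and
$\omega^{(z)}h^k=\Delta^{(z)}\rho_n$. Write $g_{[s]}(x):=h^{-k}g(s+hx)$. If
$v\in L^2(\R^d)$ and $s+h\,{\rm supp}(v)\subset[0,1]^d$, let
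$$ X_s(v):=h^{-d/2}\int v\Bigl(\frac{x-s}{h}\Bigr)dY(x)
 \ =\ c\la f_{[s]},v\ra+\xi_s(v), $$
where the noise term $\xi_s(v)$ has distribution $\NN(0,\|v\|^2)$.

We use two countable families of unit vectors in $L^2(\R^d)$. The family $\VV$ consists
of the normalized nonzero rational linear combinations of indicators of dyadic cubes.
The family $\WW$ is dense in the unit sphere and consists of compactly supported
piecewise polynomials which are orthogonal to all polynomials of degree at most $k$. To
see that $\WW$ exists, take a compactly supported piecewise polynomial product kernel
$K$ with integral one and vanishing moments of orders $1,\dots,k$. For $v\in\VV$, the
function $v-v*M^{-d}K(\cdot/M)$ has the required orthogonality, and its distance from
$v$ is $O(M^{-d/2})$ as $M\to\infty$. By Taylor's formula,
\begin{equation}\label{small}
 \sup_{f\in\KK}\sup_s|\la f_{[s]},w\ra|\ \to\ 0\qquad\mbox{for each }w\in\WW .
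\end{equation}
So every kernel is close in $L^2$ to one whose statistics have means $o(c)$ when $f$ is
smooth. Both constructions exploit this fact, but their coverage does not depend on it.

\subsection{An explicit band for curves}

The next lemma explains where the factor four in the sample size comes from. As usual,
$\Phi$ is the standard normal distribution function.

\begin{Lemma}\label{Reflect}
Let $X=\mu+\xi$ be a continuous Gaussian process on a compact interval, with continuous
mean $\mu$ and variances at most one. Then
$$ \Pr\bigl\{\|X/2-\mu\|_\infty\le\|X\|_\infty/2+r\bigr\}\ \ge\ \Phi(r)
 \qquad\mbox{for all }r\ge0 . $$
\end{Lemma}

This band is valid for every $\mu$. If $\mu$ is small compared with $\|\xi\|_\infty$
and the latter is large, it has about half the usual width.

Let $d=1$ and $\psi_a(x):=a\psi(a^{-1/k}x)$ for $a>0$. Enumerate as $(z_i,a_i,w_i)$,
$i\ge1$, all triples with $z_i\in\{\ell,u\}$, rational $a_i>0$ and $w_i\in\WW$. Let
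$v_i:=\psi^{(z_i)}_{a_i}/\|\psi^{(z_i)}_{a_i}\|$, choose $M_i$ such that $v_i$ and
$w_i$ vanish outside $[-M_i,M_i]$, and put $T_i:=[M_ih,1-M_ih]$. If $T_i$ is nonempty,
let $\kappa_i$ be the sum of the $(1-2^{-i-1}\alpha)$-quantiles of $\NN(0,1)$ and of
$\sup_{s\in T_i}|\xi_s(v_i-w_i)|$, and set
$$ U_i^\pm(t):=\frac{X_t(v_i-w_i/2)\pm
 \bigl(\sup_{s\in T_i}|X_s(w_i)|/2+\kappa_i\bigr)}{(nh)^{1/2}\la1,v_i\ra},
 \qquad t\in T_i . $$

\begin{Theorem}\label{Explicit}
The band
$$ \hat\ell(t):=\sup\{U_i^-(t):z_i=\ell,\ t\in T_i\},\qquad
 \hat u(t):=\inf\{U_i^+(t):z_i=u,\ t\in T_i\} $$
satisfies (\ref{honest}) for all $n$, as well as assertions (a) and (b) of
Theorem~\ref{Main} for $z=\ell,u$.
\end{Theorem}

\subsection{The general band}\label{General}

To reach the constant for the width we need to know, for each size, how many local
means can be that large. For $0<\epsilon<1/2$ and $b>0$ let
$$ H(x):=\sum_{K\ {\rm even},\ \epsilon^2b^2\le K\le b^2}\frac{\He_K(x)}{\sqrt{K!}}, $$
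where $\He_K$ is the monic Hermite polynomial of degree $K$ for the weight
$e^{-x^2/2}$. A finite family $(x_j)$ of numbers {\sl passes the $(\epsilon,b)$-test} if
$$ \max_j|x_j|\le b\qquad\mbox{and}\qquad\sum_jH(x_j)\le e^{b^2/4}. $$

Consider a triple $\tau=(v,w,\epsilon)\in\VV\times\WW\times\{1/3,1/4,\dots\}$ and put
$b:=(1+\epsilon)c$. Choose an integer $M$ such that $v$ and $w$ vanish outside
$[-M,M]^d$. Split the grid $S_\tau:=h\Z^d\cap[Mh,1-Mh]^d$ into its $(2M)^d$ residue
classes modulo $2Mh$. Within one class the variables $X_s(w)$ are independent. Let
$A_\tau$ be the event that they pass the $(\epsilon,b)$-test in every class. With
$R_\epsilon(r):=R(r1\{r\ge\epsilon\})$, we say that {\sl $\tau$ rejects $g\in\GG$} if
$A_\tau$ occurs and
\begin{equation}\label{reject}
 \bigl|X_s(v)-c\la g_{[s]},v\ra\bigr|\ \ge\
 b\Bigl(R_\epsilon\Bigl(\frac{|\la g_{[s]},w\ra|}{1+\epsilon}\Bigr)+\epsilon\Bigr)
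 \qquad\mbox{for some }s\in S_\tau .
\end{equation}

\begin{Lemma}\label{Level}
For each $\tau$ there is a number $n_\tau$ such that
$\Pr_g\{\tau\mbox{ rejects }g\}\le2c^{-3}$ for all $n\ge n_\tau$ and all $g\in\GG$.
\end{Lemma}

Enumerate the triples as $\tau_1,\tau_2,\dots$, and let $N_n$ be the largest integer
$N\in[0,\alpha c/4]$ with $n\ge n_{\tau_i}$ for all $i\le N$. Then $N_n\to\infty$. Let
$\hat\GG$ be the set of all $g\in\GG$ which are rejected by none of
$\tau_1,\dots,\tau_{N_n}$. Partition $J$ into cubes of side $1/\lceil n\rceil$, let
$C(t)$ be the cube containing $t$, and define
$$ \hat\ell(t):=\inf_{g\in\hat\GG}\ \inf_{C(t)}g,\qquad
 \hat u(t):=\sup_{g\in\hat\GG}\ \sup_{C(t)}g . $$
The partition only serves to ensure measurability: the rejection regions are closed, so
the finitely many values of $\hat\ell$ and $\hat u$ are semicontinuous functions of
finitely many statistics. This band is not designed for computation.

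\section{Proofs}\label{Proofs}

Throughout, $\sigma:=1$ if $z=u$ and $\sigma:=-1$ if $z=\ell$. We write $P_{f,t}$ for
the homogeneous term of degree $k$ in the Taylor expansion of $f(t+\cdot)$, and
$\Theta_{f,t}$ for the set $\Theta$ with $P_{f,t}$ in place of $P$.
Theorem~\ref{Width} is proved in Section~\ref{Optimization}.

\begin{proof}[\bf Proof of Theorem~\ref{Lower}]
As $\gamma$ is arbitrary, it suffices to obtain the bounds with $\gamma^3$ in place of
$\gamma$. Let $\Theta_o$ be the set of infinitely differentiable, compactly supported
members of $\Theta$. Suppose that $\theta_1,\dots,\theta_N\in\gamma\Theta_o$ are
supported in $Q:=\left]-M,M\right[^d$, and that some $\zeta$ in their linear span $E$
satisfies
\begin{equation}\label{config}
 0<\|\theta_i\|<1\quad\mbox{and}\quad\|\zeta-\theta_i\|<R(\|\theta_i\|)
 \qquad\mbox{for }1\le i\le N .
\end{equation}
Put $\theta_0:=0$. Call a cube in $J_f$ with center $t_o$ {\sl small} if, on this cube,
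$f-\gamma P_{f,t_o}$ has the shape and $\gamma\lambda_f\le\lambda_f(t_o)$. By
continuity, all sufficiently small cubes with centers in a given compact subset of
$J_f$ have this property.

Fix finitely many disjoint small cubes. For one of them, with center $t_o$, let $A$ be
the matrix of Lemma~\ref{Affine}. Tile the cube, up to a set of measure $O(h)$, with
disjoint cells $Q_j=s_j+hA^{-1}Q$, and put
$$ \varphi_{j,i}(x):=h^k\lambda_f(t_o)\,\theta_i\bigl(A(x-s_j)/h\bigr). $$
The total number $m$ of cells is of order $h^{-d}$, so $2\log m\sim c^2$. For each
$\iota\in\{0,\dots,N\}^m$, the function $f+\sum_j\varphi_{j,\iota_j}$ belongs to
$\GG\cap\CC^k$. Indeed, for functions in $\CC^k$ the shape is a pointwise condition on
derivatives, and on $Q_j$ both $f-\gamma P_{f,t_o}$ and
$\gamma P_{f,t_o}+\varphi_{j,i}$ satisfy it. By Lemma~\ref{Affine},
$n\la\varphi_{j,i},\varphi_{j,i'}\ra=c^2\la\theta_i,\theta_{i'}\ra$. Hence this finite
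submodel has a sufficient statistic consisting of independent vectors
$X_j\sim\NN(c\theta_{\iota_j},I)$ in $E$. By (\ref{honest}), Theorem~\ref{Rect} applies
to the sets
$$ S_j:=\{i:\hat\ell\le f+\varphi_{j,i}\le\hat u\mbox{ on }Q_j\}. $$
If $S_j=\{0,\dots,N\}$ and $t=s_j+hA^{-1}y$ with $y\in Q$, then
\begin{equation}\label{full}
 \frac{D^{(z)}(t)}{\gamma\lambda_f(t)h^k}\ \ge\
 \begin{cases}\max_{i\ge0}\sigma\theta_i(y)&\mbox{if }z=\ell,u,\\
 \max_{i,i'\ge0}(\theta_i-\theta_{i'})(y)&\mbox{if }z=*.\end{cases}
\end{equation}
It remains to choose the functions $\theta_i$.

For (a) we use one small cube in $B$, the point $y=0$ and Theorem~\ref{Rect}(a). If
$z=\ell,u$, Lemmas~\ref{Kernels} and \ref{Approx} give $\theta_1\in\gamma\Theta_o$ with
$0<\|\theta_1\|<1$ and $\sigma\theta_1(0)>\gamma^2\omega^{(z)}$, and we take
$\zeta=\theta_1$. If $z=*$, start with a compatible pair in $\Theta$ whose values at
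$0$ differ by more than $\gamma\omega^{(*)}$, and multiply it by $\gamma$. Suppose both
norms are positive. Since $R$ is strictly decreasing on $\left]0,1\right]$, all three
compatibility inequalities are now strict. By Lemma~\ref{Approx} they remain strict for
suitable $\theta_1,\theta_2\in\gamma\Theta_o$ with positive norms and
$\theta_1(0)-\theta_2(0)>\gamma^2\omega^{(*)}$. Then (\ref{config}) holds for some
$\zeta$ on the segment joining them. If one norm is zero, that function is $\theta_0$
by Lemma~\ref{Kernels}. We then approximate the other one by
$\theta_1\in\gamma\Theta_o$ and take $N=1$, $\zeta=\theta_1$.

For (b) we take $\zeta=0$, so that (\ref{config}) holds whenever
$0<\|\theta_i\|<1/2$. For $z=\ell,u$, Lemmas~\ref{Kernels} and \ref{Approx} give
$\theta^{(z)}\in\gamma\Theta_o$ with $0<\|\theta^{(z)}\|<1/2$ and
$\sigma\theta^{(z)}>\gamma^24^{-q}\omega^{(z)}$ near $0$. Let both be supported in
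$\left]-M_o,M_o\right[^d$. For $M>M_o$ there are finitely many translates
$\theta_1,\dots,\theta_N$ of these two functions, supported in $Q$, such that
$$ \max_i\sigma\theta_i>\gamma^24^{-q}\omega^{(z)}
 \quad\mbox{on }[-M+M_o,M-M_o]^d,\qquad z=\ell,u. $$
Choose $M$ with $(1-M_o/M)^d>1-\delta/4$, and let the small cubes cover $J_f$ up to
measure $\delta/4$. Now (\ref{full}) and Theorem~\ref{Rect}(b), with $\delta/4$ in
place of $\delta$, give the assertion.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Reflect}]
We have
$$ \|X/2-\mu\|_\infty-\|X\|_\infty/2
 \ =\ \bigl(\|\xi-\mu\|_\infty-\|\xi+\mu\|_\infty\bigr)/2 . $$
On a finite index set, write $\xi$ as a linear image of a standard Gaussian vector. The
right-hand side is an odd, $1$-Lipschitz function of that vector. Thus zero is a median,
and the Gaussian isoperimetric inequality (Borell 1975) gives the claim. The general
case follows by letting finite index sets increase to a dense set.
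\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Explicit}]
Note that
$$ X_t(v_i-w_i/2)-c\la f_{[t]},v_i\ra
 \ =\ \xi_t(v_i-w_i)+\bigl(X_t(w_i)/2-\Ex_fX_t(w_i)\bigr). $$
By Lemma~\ref{Reflect}, with probability at least $1-2^{-i}\alpha$ the number
$\la f(t+h\,\cdot),v_i\ra/\la1,v_i\ra$ lies in $[U_i^-(t),U_i^+(t)]$ for all
$t\in T_i$. Summing over $i$ and using (\ref{bias}) we get (\ref{honest}).

For a fixed, compactly supported $v$ of bounded variation, Theorem~2.1 of D\"umbgen and
Spokoiny (2001) implies $\sup_t|\xi_t(v)|\le\|v\|(2\log(1/h))^{1/2}+O_p(1)$. Fix $i$,
drop this index, and put $L:=f^{(k)}(t)$. Taylor's formula, the symmetry of $v$ for
$k=2$, and (\ref{small}) yield
$$ h^{-k}D^{(z)}(t)\la1,v\ra\ \le\
 \sigma L\la P,v\ra+\frac12+\frac{|\xi_t(w)|}{2c}+2\|v-w\|+o_p(1), $$
uniformly in $t\in B$ and $f\in\KK$. Here $1/2+|\xi_t(w)|/(2c)\le r+o_p(1)$, with
$r=1$ for the supremum over $t$ and $r=1/2$ for a single $t$. For given $a$, the term
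$\|v-w\|$ can be made as small as we like. With $\psi=\psi^{(z)}$, identity
(\ref{ident}) gives
$$ \frac{\sigma L\la P,v\ra+r}{\la1,v\ra}\ =\ La+\frac{r-L\|\psi_a\|}{\la1,v\ra}. $$
If $L>0$ and $L\|\psi_a\|=r$, this equals $r^{2q}\omega^{(z)}\lambda_f(t)$. If $L=0$,
it tends to zero as $a\to\infty$. The expression is continuous in $(L,a)$, and $L$
ranges over a bounded set. So finitely many rational $a$ achieve the required bound up
to any prescribed error.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Level}]
Let $\mu_s:=c\la g_{[s]},w\ra$, so that the argument of $R_\epsilon$ in (\ref{reject})
is $|\mu_s|/b$. Consider the quantity $\Pi$ of Theorem~\ref{Test} for each residue
class. If it exceeds $b^6$ in some class, then $\Pr_g(A_\tau)\le2b^{-3}$, provided that
$b\ge b_o(\epsilon)$. Otherwise the probability of (\ref{reject}) is at most
$$ \sum_{s\in S_\tau}2e^{-\epsilon^2b^2/2}e^{-b^2R_\epsilon(|\mu_s|/b)^2/2}
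 \ \le\ 2e^{-\epsilon^2b^2/2}\bigl((2M)^db^6+1\bigr), $$
because $\#S_\tau\le h^{-d}\le e^{b^2/2}$. Neither bound depends on $g$, and both are
at most $2c^{-3}$ for large $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
By Lemma~\ref{Level} the coverage statement holds with $\alpha_n:=2N_nc^{-3}$. This is
zero unless $c\ge4$, and it is at most $\alpha/(2c^2)$.

Let $E_{n,N}$ be the event that $A_\tau$ occurs and
$\max_{s\in S_\tau}|\xi_s(v)|\le(1+\epsilon)c$ for each of the first $N$ triples
$\tau=(v,w,\epsilon)$. Let $s(t)$ be a point of $h\Z^d$ closest to $t$. The event
$E_{n,N}(t)$ requires in addition that $|\xi_{s(t)}(v)|\le\epsilon c$ for those of
these triples with $s(t)\in S_\tau$. For fixed $N$, the probabilities of these events
tend to one, uniformly in $f\in\KK$ and $t\in B$. This follows from (\ref{small}),
Theorem~\ref{Test}(a) and a union bound. Hence it suffices to find an $N$ such that,
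for all $n\ge N$, $f\in\KK$ and $t\in B$, the inequalities in (a) hold at $t$ on
$E_{n,N}$, and those in (b) hold on $E_{n,N}(t)$.

Suppose there is no such $N$. Then for $\nu=1,2,\dots$ we find $n\ge\nu$, $f\in\KK$,
$t\in B$ and an outcome in $E_{n,\nu}$, or in $E_{n,\nu}(t)$, which violates a
corresponding inequality. The dependence of these objects on $\nu$ is suppressed, and
$s:=s(t)$. After passing to a subsequence, it is always the same inequality, and
$$ f\to f_o\mbox{ in }\CC^k,\qquad t\to t_o,\qquad(t-s)/h\to y,\qquad
 \xi_s(v)/c\to\zeta(v)\in[-1,1]\ \mbox{ for all }v\in\VV . $$
In case (b), $\zeta\equiv0$. Take any sequences $g\in\hat\GG$ and $t'\in C(t)$, and a
sign $\sigma$. We show that, along a further subsequence, there is
$\theta\in\Theta_{f_o,t_o}$ with
\begin{gather}
 \limsup\ \sigma h^{-k}(g(t')-f(t))\ \le\ \sigma\theta(y),\label{value}\\
 |\zeta(v)-\la\theta,v\ra|\ \le\ R(\|\theta\|)\qquad\mbox{for all }v\in\VV .\label{limit}
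\end{gather}

For a fixed triple $\tau$ and large $\nu$, the event $A_\tau$ occurs, $s\in S_\tau$,
and $\tau$ does not reject $g$. Thus
\begin{equation}\label{constraint}
 \bigl|\xi_s(v)/c-\la(g-f)_{[s]},v\ra\bigr|\ \le\ (1+\epsilon)
 \Bigl(R_\epsilon\Bigl(\frac{|\la g_{[s]},w\ra|}{1+\epsilon}\Bigr)+\epsilon\Bigr).
\end{equation}
Let $G_\nu$ be $g_{[s]}$ minus the Taylor polynomial of degree $k-1$ of $f_{[s]}$ at
$0$. The functions $G_\nu$ have the shape on cubes exhausting $\R^d$, and
$G_\nu-(g-f)_{[s]}\to P_{f_o,t_o}$ locally uniformly. Since $R_\epsilon\le1$,
(\ref{constraint}) shows that the average of $G_\nu$ over any fixed lattice cube of
side one stays bounded.

It follows that $(G_\nu)$ is locally uniformly bounded. For $k=1$, compare $G_\nu(x)$
with the averages over a cube below and a cube above $x$. For $k=2$, Jensen's
inequality gives upper bounds at the centers of the cubes, hence on compact sets.
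Moreover $G_\nu(x_\nu)$ is bounded below for suitable $x_\nu\in[0,1]^d$, and
$G_\nu(x)\ge2G_\nu(x_\nu)-G_\nu(2x_\nu-x)$.

Along a subsequence there are therefore functions $G^-,G^+$ which have the shape, agree
almost everywhere, and satisfy
$$ G^-(x)\le\liminf G_\nu(x_\nu)\le\limsup G_\nu(x_\nu)\le G^+(x)
 \qquad\mbox{whenever }x_\nu\to x . $$
For $k=2$, take a locally uniform limit. For $k=1$, let $G_\nu$ converge at all
rational points, and let $G^+(x)$ and $G^-(x)$ be the infimum and supremum of the
limits at rational points strictly above and strictly below $x$ in all coordinates.
These two functions differ in at most countably many points of each line parallel to
$(1,\dots,1)$.

Put $\theta:=G^\pm-P_{f_o,t_o}$ according as $\sigma=\pm1$. Then (\ref{value}) holds,
because $|t'-t|=O(1/n)=o(h^k)$. By bounded convergence,
$\la(g-f)_{[s]},v\ra\to\la\theta,v\ra$ for all $v\in\VV\cup\WW$. Letting $\nu\to\infty$
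and then $\epsilon\to0$ in (\ref{constraint}) gives $|\zeta(v)-\la\theta,v\ra|\le1$,
whence $|\la\theta,v\ra|\le2$, for $v\in\VV$. The family $\VV$ contains a dense subset
of the unit sphere of $L^2([-M,M]^d)$ for every integer $M$. Thus $\|\theta\|\le2$ and
$\theta\in\Theta_{f_o,t_o}$. If $\|\theta\|=0$, we have also proved (\ref{limit}).
Otherwise take $w\in\WW$ with $\la\theta,w\ra\ne0$. By (\ref{small}),
$\la g_{[s]},w\ra\to\la\theta,w\ra$. As $R$ is continuous on $\left]0,\infty\right[$,
the same passage to the limit gives
$|\zeta(v)-\la\theta,v\ra|\le R(|\la\theta,w\ra|)$. Letting $w\to\theta/\|\theta\|$ we
obtain (\ref{limit}).

Now (\ref{limit}) implies $\|\theta\|\le1+R(\|\theta\|)$, so $\|\theta\|\le1$. If
$\zeta\equiv0$, it implies $\|\theta\|\le R(\|\theta\|)$, so $\|\theta\|\le1/2$.
Finally, two functions satisfying (\ref{limit}) with the same $\zeta$ are compatible.
Choose $(g,t')$ so that $g(t')$ exhibits the violation of our inequality; for $z=*$
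choose two such sequences, with $\sigma=1$ and $\sigma=-1$. By (\ref{value}) and
Lemma~\ref{Affine}, the resulting distance, divided by $h^k$, has upper limit at most
$\omega^{(z)}\lambda_{f_o}(t_o)$ in case (a), and at most
$4^{-q}\omega^{(z)}\lambda_{f_o}(t_o)$ in case (b). Since
$\lambda_f(t)\to\lambda_{f_o}(t_o)$ and $\omega^{(z)}h^k=\Delta^{(z)}\rho_n$, this is a
contradiction.
\end{proof}

\section{Decision theory for many Gaussian means}\label{Decision}

The first result shows that the $(\epsilon,b)$-test tolerates means which are all
nonzero but small, and that passing it limits the number of larger means.

\begin{Theorem}\label{Test}
Fix $0<\epsilon<1/2$, and let $X_j\sim\NN(\mu_j,1)$, $1\le j\le m$, be independent.

\noindent{\bf(a)} Let $b\to\infty$, $2\log m\le b^2/(1+\epsilon)^2$ and
$\max_j|\mu_j|=o(b)$. Then $(X_j)$ passes the $(\epsilon,b)$-test with probability
tending to one.

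\noindent{\bf(b)} There is a number $b_o(\epsilon)$ such that, if $b\ge b_o(\epsilon)$
and
$$ \Pi:=\sum_{j:\,|\mu_j|\ge\epsilon b}\exp\bigl(-b^2R(|\mu_j|/b)^2/2\bigr)\ >\ b^6, $$
then $(X_j)$ passes with probability at most $2b^{-3}$.
\end{Theorem}

The second result is a lower bound for product confidence sets, in the spirit of
Theorem~7.1 of D\"umbgen (2003). The difference is that its conclusion holds at one
prescribed parameter.

\begin{Theorem}\label{Rect}
Let $\theta_1,\dots,\theta_N,\zeta$ be fixed vectors in a Euclidean space which satisfy
(\ref{config}), and let $\theta_0:=0$. Let $m\to\infty$ and $c\sim(2\log m)^{1/2}$.
Under $\Pr_\iota$, $\iota\in\{0,\dots,N\}^m$, let $X_j\sim\NN(c\theta_{\iota_j},I)$ be
independent. Let $S_1,\dots,S_m\subset\{0,\dots,N\}$ be random sets whose conditional
law given $X$ does not depend on $\iota$, and suppose that
$$ \Pr_\iota\{\iota_j\in S_j\mbox{ for all }j\}\ \ge\ 1-\alpha
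 \qquad\mbox{for all }\iota . $$
Let $F$ be the number of $j$ with $S_j=\{0,\dots,N\}$.

\noindent{\bf(a)} $\Pr_0\{F\ge1\}\ge1-\alpha+o(1)$.

\noindent{\bf(b)} If $\zeta=0$, then $\Pr_0\{F\ge(1-\delta)m\}\ge1-\alpha+o(1)$ for
each $\delta>0$.
\end{Theorem}

\begin{proof}[\bf Proof of Theorem~\ref{Test}]
Let $X\sim\NN(\mu,1)$. The expansion
$\He_K(\mu+x)=\sum_i\binom Ki\mu^i\He_{K-i}(x)$ and orthogonality give
$$ \Ex\,\He_K(X)=\mu^K,\qquad
 \frac{\Ex\,\He_K(X)^2}{K!}=\sum_{i=0}^K\binom Ki\frac{\mu^{2i}}{i!}
 \le e^{2\sqrt K|\mu|}. $$

(a) Let $\max_j|\mu_j|=\eta b$, where $\eta\to0$. A union bound shows that
$\max_j|X_j|\le b$ with probability tending to one. Since $K!\ge(K/e)^K$, the mean of
$\sum_jH(X_j)$ is eventually at most
$mb^2(e\eta^2/\epsilon^2)^{\epsilon^2b^2/2}=o(1)$. Its variance is at most
$mb^4e^{2\eta b^2}=o(e^{b^2/2})$. Now apply Chebyshev's inequality.

(b) All bounds below hold for $b$ larger than a number depending only on $\epsilon$.
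Put $p(\mu):=\exp(-((b-|\mu|)^+)^2/2)$ and $\Sigma:=\sum_jp(\mu_j)$. Mills' ratio gives
$\Pr\{|X|>b\}\ge p(\mu)/(3b)$. If $\Sigma>b^2$, the probability of passing is therefore
at most $e^{-b/3}\le2b^{-3}$. So assume $\Sigma\le b^2$. The terms of $\Pi$ with
$|\mu_j|>b/2$ equal $p(\mu_j)$, whence
\begin{equation}\label{mid}
 e^{-b^2/4}\sum_{j:\,\epsilon b\le|\mu_j|\le b/2}e^{\mu_j^2/2}\ >\ b^6-b^2 .
\end{equation}
Only even degrees occur in $H$, so every term of $\Ex H(X)$ is nonnegative. If
$\epsilon b\le|\mu|\le b/2$, the even integer $K\in\left[\mu^2,\mu^2+2\right[$ is one
of these degrees, and $K!\le e\sqrt K(K/e)^K$ gives
\begin{equation}\label{mean}
 \Ex H(X)\ \ge\ \Bigl(\frac{(1-2/K)^Ke^K}{e\sqrt K}\Bigr)^{1/2}
 \ \ge\ \frac{e^{\mu^2/2}}{b}.
\end{equation}

Next we truncate. Let $H_o(x):=H(x)1\{|x|\le b\}$. Cram\'er's inequality
$|\He_K(x)|\le1.09\sqrt{K!}\,e^{x^2/4}$ (Abramowitz and Stegun 1964, 22.14.17) implies
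$|H(x)|\le b^2e^{x^2/4}$. By symmetry let $\mu\ge0$. The function
$$ x\ \mapsto\ x^2/4-(x-\mu)^2/2\ =\ \mu^2/2-(x-2\mu)^2/4 $$
has value at most $b^2/4+\log p(\mu)$ at $x=b$. Integrating its exponential over the
half-line from $b$ which leads away from $2\mu$, we get
\begin{align*}
 \Ex|H(X)-H_o(X)|&\le2b^2e^{b^2/4}p(\mu)\qquad\mbox{if }\mu\le b/2,\\
 \Ex|H_o(X)|&\le2b^2e^{b^2/4}p(\mu)\qquad\mbox{if }\mu>b/2.
\end{align*}
Moreover, for all $\mu\ge0$,
$$ \Ex H_o(X)^2\ \le\ \frac{b^4}{\sqrt{2\pi}}\int_{-b}^be^{x\mu-\mu^2/2}\,dx
 \ \le\ b^5e^{b^2/2}p(\mu). $$
Together with (\ref{mid}) and (\ref{mean}), these bounds show that
$T:=e^{-b^2/4}\sum_jH_o(X_j)$ satisfies
$$ \Ex T\ \ge\ b^5-b-2b^4,\qquad\Var(T)\ \le\ b^7 . $$
Passing the test implies $T\le1$. By Chebyshev's inequality this has probability at
most $2b^{-3}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Rect}]
Put $a_i:=\|\theta_i\|$ and choose $r_i$ with $\|\zeta-\theta_i\|<r_i<R(a_i)$. Give the
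$\iota_j$ independent priors with weights $p_i:=m^{r_i^2-1}$ for $i\ge1$ and
$p_0:=1-\sum_{i\ge1}p_i\to1$. Write $\Pr$ for probabilities in this Bayesian model, and
let
$$ L_i(x):=\exp\bigl(c\la\theta_i,x\ra-c^2a_i^2/2\bigr),\qquad
 L:=\sum_{i\ge0}p_iL_i . $$

First we verify that the mixture is undetectable, as in Ingster (1997); for the
approach via Hellinger distances see Cai and Wu (2014). With
$\beta_i:=\min(2,1/a_i)\in\left]1,2\right]$,
$$ (\sqrt L-1)^2\ \le\ \min(|L-1|,|L-1|^2)\ \le\
 N^2\sum_{i\ge1}\bigl(p_i|L_i-1|\bigr)^{\beta_i}. $$
Under $\Pr_0$ the $i$-th summand has mean at most
$$ 2p_i^{\beta_i}\Ex_0L_i^{\beta_i}
 \ =\ m^{\beta_i(r_i^2-1)+\beta_i(\beta_i-1)a_i^2+o(1)}\ =\ o(1/m), $$
because $r_i^2<R(a_i)^2=1-1/\beta_i-(\beta_i-1)a_i^2$. Squared Hellinger distance is
subadditive over products. So the total variation distance between the laws of $(X,S)$
under $\Pr$ and $\Pr_0$ tends to zero.

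Since $R(a)\le1-a$ on $\left]0,1\right]$, we have $\|\zeta\|<1$. The number
$$ r_i^2-1+2\la\theta_i,\zeta\ra-a_i^2
 \ =\ \|\zeta\|^2-1+r_i^2-\|\zeta-\theta_i\|^2 $$
is larger than $\|\zeta\|^2-1$ and at most $r_i^2-(1-a_i)^2<0$. It is the limit of
$\log(p_iL_i(c\zeta))/\log m$. Hence there are $\eta>0$ and
$0<\kappa<1-\|\zeta\|^2$ such that, for large $m$ and all $j$ in
$Z:=\{j:\|X_j/c-\zeta\|\le\eta\}$,
$$ m^{\|\zeta\|^2-1+\kappa}\ \le\ p_iL_i(X_j)\ \le\ 1\qquad\mbox{for }0\le i\le N. $$
Given $(X,S)$, the $\iota_j$ are independent, and for $j\in Z$ each value has posterior
probability at least $m^{\|\zeta\|^2-1+\kappa}/(N+1)$.

Let $\Omega$ be the event that $S_j\ne\{0,\dots,N\}$ for at least
$m':=m^{1-\|\zeta\|^2-\kappa/2}$ indices $j\in Z$. On $\Omega$, the posterior
probability that $\iota_j\in S_j$ for all $j$ is at most
$\exp(-m^{\kappa/2}/(N+1))$. The coverage assumption thus yields
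$\Pr(\Omega)\le\alpha+o(1)$, and so $\Pr_0(\Omega)\le\alpha+o(1)$. Outside $\Omega$ we
have $F>\#Z-m'$. Under $\Pr_0$ the variable $\#Z$ is binomial with mean at least
$m^{1-\|\zeta\|^2-o(1)}$, as one sees by integrating the normal density over the unit
ball around $c\zeta$. Therefore $\Pr_0\{\#Z\ge m'\}\to1$, which proves (a). If
$\zeta=0$, then $\#Z/m\to1$ in probability and $m'=o(m)$, which proves (b).
\end{proof}

\section{The underlying optimization problems}\label{Optimization}

The first lemma collects properties of the kernels. They go back to D\"umbgen (2003,
Section~8) for $d=1$, and (\ref{bias}) is due to Datta et al.\ (2024) for general $d$.
We include the short proof.

\begin{Lemma}\label{Kernels}
Let $z\in\{\ell,u\}$, $\psi=\psi^{(z)}$, $a>0$ and $\psi_a(x):=a\psi(a^{-1/k}x)$. Then
$\sigma\psi_a\in\Theta$, $\|\psi_a\|^2=a^{1/q}\|\psi\|^2$, $\la1,\psi_a\ra>0$, and
\begin{align}
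 \sigma\la g-g(0),\psi_a\ra&\ \ge\ 0\quad\mbox{if $g$ has the shape},\label{bias}\\
 \sigma\la P,\psi_a\ra&\ =\ a\la1,\psi_a\ra-\|\psi_a\|^2,\label{ident}\\
 (\sigma\theta(0)-a)\la1,\psi_a\ra&\ \le\ \sigma\la\theta,\psi_a\ra-\|\psi_a\|^2
 \quad\mbox{if }\theta\in\Theta.\label{dual}
\end{align}
The set $\Theta$ is translation invariant, and for all $y\in\R^d$ and $r\ge0$,
$$ \max\{\sigma\theta(y):\theta\in\Theta,\ \|\theta\|\le r\}\ =\ r^{2q}\omega^{(z)}. $$
In particular, $\omega^{(*)}<\infty$, all $\theta\in\Theta$ are bounded, and
$\|\theta\|=0$ implies $\theta\equiv0$.
\end{Lemma}

\begin{Lemma}\label{Affine}
Let $f\in\GG\cap\CC^k$, $t\in J$ and $\lambda:=\lambda_f(t)$. If $\lambda>0$, there is
a matrix $A$ such that $\theta\mapsto\lambda\theta(A\,\cdot)$ is an isometry of
$L^2(\R^d)$ mapping $\Theta$ onto $\Theta_{f,t}$. For any $\lambda\ge0$, $y\in\R^d$ and
$\theta,\theta_1,\theta_2\in\Theta_{f,t}$ with $(\theta_1,\theta_2)$ compatible,
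$$ \sigma\theta(y)\le\lambda\|\theta\|^{2q}\omega^{(z)}\quad(z=\ell,u),\qquad
 \theta_1(y)-\theta_2(y)\le\lambda\omega^{(*)} . $$
\end{Lemma}

\begin{Lemma}\label{Approx}
For $\theta\in\Theta$ and $\sigma=\pm1$ there are infinitely differentiable, compactly
supported $\theta_\nu\in\Theta$ with $\|\theta_\nu-\theta\|\to0$ and
$\liminf_\nu\sigma\theta_\nu(0)\ge\sigma\theta(0)$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Kernels}]
The formula for the norm is a change of variables. By homogeneity of $P$ we may take
$a=1$ when proving $\sigma\psi_a\in\Theta$, (\ref{bias}) and (\ref{ident}).

Suppose first that $(k,z)\ne(2,\ell)$. Then $\psi\ge0$, and (\ref{bias}) follows from
monotonicity or from Jensen's inequality. Where $\psi\ne0$ we have $\sigma P+\psi=1$,
which gives (\ref{ident}). For $k=2$, the function $P+\psi=\max(P,1)$ is convex. For
$k=1$, the function $P+\psi^{(u)}$ equals $\max(P,1)$ on the positive orthant and $P$
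elsewhere, so it is isotonic. The same holds for $P-\psi^{(\ell)}$ by reflection.

Now let $(k,z)=(2,\ell)$. Then $P-\psi$ equals $-1+(1/r_d+r_d/2)|x|$ for $|x|\le r_d$
and $|x|^2/2$ elsewhere. It is convex because $r_d^2>2$. The choice of $r_d$ gives
$\int_0^{r_d}\psi(\varrho e)\varrho^d\,d\varrho=0$ for unit vectors $e$, and this
implies (\ref{ident}). For convex $g$, subtract from $g(\varrho e)-g(0)$ the multiple
of $\varrho$ which agrees with it at $\varrho=2/r_d$. The difference is nonpositive
before this point and nonnegative after it, while $\psi(\varrho e)$ has the opposite
signs. Integration in polar coordinates gives (\ref{bias}).

Taking $g=P$ in (\ref{bias}) and using (\ref{ident}) shows $\la1,\psi_a\ra>0$. Taking
$g=P+\theta$ gives (\ref{dual}). So $\sigma\theta(0)\le a$ whenever
$\|\theta\|\le\|\psi_a\|$, with equality for $\theta=\sigma\psi_a$. This is the formula
for the maximum at $y=0$. Translation invariance holds because $P(\cdot+y)-P$ has
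degree less than $k$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Affine}]
Let $\lambda>0$. Put $A:=\lambda^{-1}{\rm diag}(\nabla f(t))$ if $k=1$, and
$A:=(\lambda^{-1}\nabla^2f(t))^{1/2}$ if $k=2$. Then $P_{f,t}=\lambda P(A\,\cdot)$ and
$\det A=\lambda^{1/q-d/k}=\lambda^2$. This proves the first assertion, and the
inequalities follow from Lemma~\ref{Kernels} and the definition of $\omega^{(*)}$. If
$\lambda=0$, use $\Theta_{f,t}\subset\Theta_{f+\eta P,t}$ and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Approx}]
Let $\varphi$ be a smooth probability density supported in $[0,1]^d$. The functions
$\int\theta(\cdot+\sigma\eta y)\varphi(y)\,dy$ are smooth and belong to $\Theta$. As
$\eta\downarrow0$ they have both convergence properties, the second one by monotonicity
of $P+\theta$ if $k=1$ and by continuity if $k=2$. So assume that $\theta$ is smooth.
It is bounded by Lemma~\ref{Kernels}. For $k=2$, the inequality
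$\theta(x+y)\ge\theta(x)+y\cdot\nabla\theta(x)-|y|^2/2$ with $y=\nabla\theta(x)$ shows
that $\nabla\theta$ is bounded too.

Take a smooth, compactly supported $\chi$ with $0\le\chi\le1=\chi(0)$. For $k=1$, the
partial derivatives of $\chi(\cdot/M)\theta$ are at least $-1-O(1/M)$. For $k=2$, the
same bound holds for the eigenvalues of its Hessian. Hence
$\gamma_M\chi(\cdot/M)\theta\in\Theta$ for suitable numbers $\gamma_M\to1$, and we let
$M\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Width}]
Since $R(0)=1$, the compatible pairs with one member equal to zero contribute exactly
$\max(\omega^{(\ell)},\omega^{(u)})$ to the supremum $\omega^{(*)}$. Now let
$(\theta_1,\theta_2)$ be a compatible pair in $\Theta$ with positive norms. Then
$R(\|\theta_i\|)\le1-\|\theta_i\|$.

Let $k=1$, so that $\omega^{(\ell)}=\omega^{(u)}$. Put $a:=2^{-q}\omega^{(u)}$,
$e_1:=\psi_a^{(u)}$ and $e_2:=-\psi_a^{(\ell)}$. These two functions are orthogonal
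with squared norm $1/2$, so $\|e_1\pm e_2\|=1$. Adding two instances of (\ref{dual}),
\begin{align*}
 (\theta_1(0)-\theta_2(0)-2a)\la1,e_1\ra
 &\le\la\theta_1,e_1\ra+\la\theta_2,e_2\ra-1\\
 &\le\bigl(\|\theta_1+\theta_2\|+\|\theta_1-\theta_2\|\bigr)/2-1\ \le\ 0 .
\end{align*}
The value $2a$ is attained by the compatible pair in $\Theta$ with
$\theta_1=\theta_2=e_1+e_2$ off the origin and $\theta_1(0)=a=-\theta_2(0)$. As
$2a>\omega^{(u)}$, we get $\omega^{(*)}=2^{1-q}\omega^{(u)}$. For $d=1$ we have $q=1/3$
and $\Delta^{(u)}=2^{1/3}$.

Let $k=2$ and $d=1$. Here $\omega^{(\ell)}=(15/8)^{2/5}>1.28>\omega^{(u)}$, so it
suffices to show that $\theta_1(0)-\theta_2(0)\le1.28$. The kernels
$$ K(x):=\tfrac{15}{16}\bigl(1-\tfrac{25}{16}x^2\bigr)^+,\qquad
 L:=\tfrac32\psi^{(\ell)} $$
have integral one. Direct integration gives the exact values
$$ \la P,K\ra=0.064,\quad\la P,L\ra=-0.2,\quad\|K\|^2=0.75,\quad\|L\|^2=1.2,\quad
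 \la K,L\ra=0.921 . $$
Thus $\|L/2\|^2=0.3$ and $\|K-L/2\|^2=0.129$. With $r:=\|\theta_1\|$, compatibility
gives $\|\theta_1-\theta_2\|+\|\theta_2\|\le1+R(r)$. By (\ref{bias}),
\begin{align*}
 \theta_1(0)-\theta_2(0)&\le\la P+\theta_1,K\ra-\la P+\theta_2,L\ra\\
 &=0.264+\la\theta_1,K-L/2\ra+\la\theta_1-\theta_2,L/2\ra-\la\theta_2,L/2\ra\\
 &\le0.264+\sqrt{0.3}+\bigl(\sqrt{0.129}\,r+\sqrt{0.3}\,R(r)\bigr).
\end{align*}
The last bracket is decreasing on $[1/2,1]$. For $0<r\le1/2$ we have
$r^2+R(r)^2=1/2$, so it is at most $(0.429/2)^{1/2}$ by the Cauchy--Schwarz inequality.
The total is less than $0.264+0.548+0.464=1.276$.
\end{proof}

\subsection*{References}

\begin{description}\small
\item[]{\sc Abramowitz, M. and I.A. Stegun} (1964).
 {\sl Handbook of Mathematical Functions.} National Bureau of Standards, Washington.
\item[]{\sc Baraud, Y.} (2004). Confidence balls in Gaussian regression.
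 {\sl Ann. Statist.} {\bf 32}, 528--551.
\item[]{\sc Borell, C.} (1975). The Brunn--Minkowski inequality in Gauss space.
 {\sl Invent. Math.} {\bf 30}, 207--216.
\item[]{\sc Cai, T.T. and M.G. Low} (2011). Testing composite hypotheses, Hermite
 polynomials and optimal estimation of a nonsmooth functional.
 {\sl Ann. Statist.} {\bf 39}, 1012--1041.
\item[]{\sc Cai, T.T., M.G. Low and Z. Ma} (2014). Adaptive confidence bands for
 nonparametric regression functions. {\sl J. Amer. Statist. Assoc.} {\bf 109},
 1054--1070.
\item[]{\sc Cai, T.T., M.G. Low and Y. Xia} (2013). Adaptive confidence intervals for
 regression functions under shape constraints. {\sl Ann. Statist.} {\bf 41}, 722--750.
\item[]{\sc Cai, T.T. and Y. Wu} (2014). Optimal detection of sparse mixtures against a
 given null distribution. {\sl IEEE Trans. Inform. Theory} {\bf 60}, 2217--2232.
\item[]{\sc Casella, G. and J.T.G. Hwang} (2012). Shrinkage confidence procedures.
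 {\sl Statist. Sci.} {\bf 27}, 51--60.
\item[]{\sc Datta, A., S. Mukherjee and B. Sen} (2024). Optimal confidence bands for
 shape-restricted regression in multidimensions. arXiv:2401.12753.
\item[]{\sc Donoho, D. and J. Jin} (2004). Higher criticism for detecting sparse
 heterogeneous mixtures. {\sl Ann. Statist.} {\bf 32}, 962--994.
\item[]{\sc Doss, C.R. and R.O. VandenBerg} (2026). Adaptive confidence bands for a
 continuous treatment effect curve under shape constraints. arXiv:2611.33440.
\item[]{\sc D\"umbgen, L.} (2003). Optimal confidence bands for shape-restricted curves.
 {\sl Bernoulli} {\bf 9}, 423--449. Cited in the numbering of arXiv:1312.6466.
\item[]{\sc D\"umbgen, L. and V.G. Spokoiny} (2001). Multiscale testing of qualitative
 hypotheses. {\sl Ann. Statist.} {\bf 29}, 124--152.
\item[]{\sc Genovese, C. and L. Wasserman} (2008). Adaptive confidence bands.
 {\sl Ann. Statist.} {\bf 36}, 875--905.
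\item[]{\sc Hoffmann, M. and R. Nickl} (2011). On adaptive inference and confidence
 bands. {\sl Ann. Statist.} {\bf 39}, 2383--2409.
\item[]{\sc Ingster, Y.I.} (1997). Some problems of hypothesis testing leading to
 infinitely divisible distributions. {\sl Math. Methods Statist.} {\bf 6}, 47--69.
\item[]{\sc Lepski, O., A. Nemirovski and V. Spokoiny} (1999). On estimation of the
 $L_r$ norm of a regression function. {\sl Probab. Theory Related Fields} {\bf 113},
 221--253.
\end{description}

\end{document}
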